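\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}

\begin{document}

\title{A short proof of local factorization of birational extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $R\subset S$ be regular local rings with the same quotient field $K$,
such that $S$ dominates $R$, and let $V$ be a valuation ring of $K$ dominating
$S$. A monoidal transform along $V$ is obtained by blowing up a regular prime
and localizing at the center of $V$. Abhyankar's local factorization conjecture
(page 237 of \cite{Ab}) asks for a diagram
\begin{equation}\label{roof}
\begin{array}{ccccc}
&&T&&\\
&\nearrow&&\nwarrow&\\
R&&\longrightarrow&&S
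\end{array}
\end{equation}
in which $T$ is reached from each of $R$ and $S$ by finitely many monoidal
transforms along $V$.

In dimension two one can take $T=S$, by a theorem of Zariski and Abhyankar
\cite{Ab1}. Sally \cite{Sa} and Shannon \cite{Sh} showed that this is false in
dimension three. For rings essentially of finite type over a field of
characteristic zero, Cutkosky proved the conjecture in dimension three
\cite{C1}, and his local monomialization theorem \cite{C2} reduces it in every
dimension to the {\em monomial problem}. This is the case in which $R$ and $S$
are polynomial rings localized at the origin, their variables are related by
$$
x_i=\prod_{j=1}^n y_j^{a_{ij}},\qquad \det(a_{ij})=\pm1,
$$
and the values of $y_1,\ldots,y_n$ are rationally independent real numbers.

The monomial problem was solved by Christensen \cite{Ch} for $n=3$. For all $n$
it was solved by Karu \cite{K}, in terms of cones, and by Cutkosky and
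Srinivasan \cite{CS}, in terms of matrices. It is a local form of Oda's strong
factorization conjecture for toric varieties. That conjecture has recently been
proved in dimension three by Tschinkel and Zhang \cite{TZ}, and a weighted
version holds in all dimensions by Adiprasito and Pak \cite{AP}.

The proofs in \cite{K} and \cite{CS} have the same plan. The $x_i$ and the $y_j$
are two bases of the group of Laurent monomials. One takes a linear form $f$ on
this group which is a coordinate function of the first basis. In general $f$
takes both signs on the second basis. Christensen's algorithm reduces the number
of its nonzero values to two, and a further algorithm brings the values to
$(1,-1,0,\ldots,0)$. One then applies induction to the kernel of $f$. Since the
kernel is not spanned by a part of the second basis, every step taken in the
kernel has to be lifted to the whole group.

In this paper we choose $f$ differently: it is an integral approximation to a
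multiple of the valuation, given by the pigeonhole principle. Such a form is
nonnegative on both bases, and a Euclidean algorithm brings its values on each of
them to $(1,0,\ldots,0)$. The sum of the values is the only invariant needed.
The kernel of $f$ is then spanned by a part of each basis, so there is nothing to
lift, and the induction starts at $n=1$.

Two ingredients come from the earlier proofs. The induction on the kernel of a
form, with a final adjustment by elements of the kernel, is in \cite{K} and
\cite{CS}. The device of subtracting two numbers of the same sign, so that their
size does not grow, is Christensen's. Here it is applied to the errors of the
approximation instead of the values of $f$.

Section 2 contains the whole argument and proves the matrix factorization theorem
of \cite{CS} (Theorem \ref{matrix}). The argument works for any total order on the
monomials. In Section 3 we use this to solve the monomial problem along an
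arbitrary valuation (Theorem \ref{monomial}), and to deduce Abhyankar's
conjecture in characteristic zero (Theorem \ref{local}). This last deduction
uses local monomialization, as do those of \cite{K} and \cite{CS}. It does not
need the refined block diagonal form of monomialization used there, nor a
reduction to rationally independent values like the one at the end of Section 1
of \cite{K}.

\section{Factorization of unimodular matrices}

Following \cite{CS}, we call $(A,\vec v,\vec w)$ a {\em triple} if $A$ is an
$n\times n$ matrix of nonnegative integers with determinant $\pm1$, each of
$\vec v$ and $\vec w$ is a column of $n$ positive, rationally independent real
numbers, and $\vec v=A\vec w$. There are three operations on triples.
\begin{itemize}
\item A {\em column addition} adds column $j$ of $A$ to column $i\ne j$ and
replaces $w_j$ by $w_j-w_i$. It is permissible if $w_j>w_i$.
\item A {\em row subtraction} subtracts row $i$ of $A$ from row $j\neq i$ and
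replaces $v_j$ by $v_j-v_i$. It is permissible if the entries of $A$ stay
nonnegative.
\item A {\em row interchange} exchanges two rows of $A$ and the corresponding
entries of $\vec v$.
\end{itemize}
Our goal is Theorem 2.1 of \cite{CS}.

\begin{Theorem}\label{matrix}
The matrix of any triple can be transformed into the identity matrix by first
performing permissible column additions and row interchanges, and then
performing permissible row subtractions.
\end{Theorem}

We prove a symmetric form of this statement. Let $\Gamma$ be a totally ordered
abelian group which is free of finite rank $n\ge1$.

\begin{Definition}
A {\em positive basis} of $\Gamma$ is an unordered basis consisting of positive
elements. A {\em step} takes two elements $a>b$ of a positive basis and replaces
$a$ by $a-b$, giving another positive basis. A {\em descendant} of a positive
basis is the result of finitely many steps, possibly none.
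\end{Definition}

Since $a=(a-b)+b$, we have:
\begin{equation}\label{sum}
\text{if $Z$ is a descendant of $X$, each element of $X$ is a sum of elements of $Z$.}
\end{equation}
Repetitions are allowed in these sums.

\begin{Theorem}\label{bases}
Any two positive bases of $\Gamma$ have a common descendant.
\end{Theorem}

Call a nonzero homomorphism $\lambda:\Gamma\to\RR$ {\em monotone} if
$\lambda(a)\ge0$ for all $a>0$. If $\Gamma\subset\RR$, which is the only case
needed for Theorem \ref{matrix}, the inclusion is monotone. A monotone
homomorphism exists in general, because the quotient of $\Gamma$ by its largest
proper convex subgroup is archimedean, and so is an ordered subgroup of $\RR$ by
H\"older's theorem.

\begin{Lemma}\label{approx}
Let $F\subset\Gamma$ be finite. There are a monotone $\lambda:\Gamma\to\RR$ and
a surjective homomorphism $f:\Gamma\to\ZZ$ such that the error $e=\lambda-f$
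satisfies
\begin{enumerate}
\item[(i)] $|e(a)|<1$ for all $a\in F$;
\item[(ii)] $|f(b)e(a)-f(a)e(b)|<1$ whenever $\lambda(a)$ and $\lambda(b)$
generate $\lambda(\Gamma)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mu$ be monotone. After multiplying $\mu$ by a positive number, we may
assume that $\mu(\Gamma)$ has a basis $\alpha_1=1,\alpha_2,\ldots,\alpha_r$. Write
$\mu=\sum\alpha_i\xi_i$, where $\xi=(\xi_1,\ldots,\xi_r):\Gamma\to\ZZ^r$ is a
surjective homomorphism.

Let $N$ be a positive integer. By Dirichlet's theorem there are integers
$p_1,\ldots,p_r$ with
$$
1\le p_1\le N^{r-1},\qquad |p_1\alpha_i-p_i|<1/N\quad(1\le i\le r).
$$
(Divide $[0,1)^{r-1}$ into half-open cubes of side $1/N$. Two of the points
$l(\alpha_2,\ldots,\alpha_r)$ modulo $\ZZ^{r-1}$, for $0\le l\le N^{r-1}$, lie in
the same cube.) Dividing the $p_i$ by their greatest common divisor preserves
these inequalities, so we may assume that it is $1$. Put
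$$
\lambda=p_1\mu,\qquad f=\sum p_i\xi_i,\qquad\text{so that}\qquad
e=\sum(p_1\alpha_i-p_i)\xi_i.
$$
Then $f$ is surjective, and (i) holds if $N$ is large.

The hypothesis of (ii) forces $r\le2$. If $r=1$, then $e=0$. If $r=2$, then
$\xi(a),\xi(b)$ is a basis of $\ZZ^2$, and hence
$|f(b)e(a)-f(a)e(b)|=p_1|p_1\alpha_2-p_2|<1$.
\end{proof}

\begin{Lemma}\label{euclid}
With the notation of Lemma \ref{approx}, every positive basis $X\subset F$ has a
descendant on which $f$ takes the values $1,0,\ldots,0$.
\end{Lemma}

\begin{proof}
Call a positive basis {\em close} if $|e|<1$ on it. Thus $X$ is close. On a close
basis the integer $f=\lambda-e$ is greater than $-1$, so it is nonnegative. We can
therefore choose a close descendant $Z$ of $X$ for which $\sum_{z\in Z}f(z)$ is
minimal. Let $Z^+=\{z\in Z\mid f(z)>0\}$. Any such minimal $Z$ satisfies
\begin{equation}\label{gap}
|e(a)-e(b)|\ge1\quad\text{for all distinct }a,b\in Z^+.
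\end{equation}
Indeed, otherwise subtracting the smaller of $a,b$ from the larger would give a
close descendant with a smaller sum.

Suppose that $Z^+$ has more than one element. As $|e|<1$ on $Z$, the errors of
any two elements of $Z^+$ are nonzero and of opposite signs, by (\ref{gap}). So
$Z^+=\{a,b\}$, with $e(a)>0>e(b)$. Now
$$
f(b)e(a)-f(a)e(b)\ge e(a)-e(b)\ge1.
$$
By (ii), $Z$ has a third element $c$ with $\lambda(c)\ne0$. Since $f(c)=0$, we
have $0<\lambda(c)=e(c)<1$. Let $m$ be the least positive integer with
$e(a-mc)\le0$. Then $e(a-mc)>-1$, so
$$
\lambda(a-mc)=f(a)+e(a-mc)>0,
$$
and hence $a>mc$. We may thus replace $a$ by $a-mc$ in $m$ steps. The new basis
is close and has the same values of $f$, so it too is minimal. But $e(a-mc)$ and
$e(b)$ both lie in $(-1,0]$, contradicting (\ref{gap}).

Hence $f$ is nonzero on at most one element of $Z$. Since $f$ is surjective, there
is such an element, and the value of $f$ on it is $1$.
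\end{proof}

\begin{proof}[Proof of Theorem \ref{bases}]
We use induction on $n$. For $n=1$ there is only one positive basis. Let $n\ge2$,
and let $X$ and $Y$ be positive bases. Apply Lemma \ref{approx} to $F=X\cup Y$, and
let $H$ be the kernel of $f$, with the induced order. It has rank $n-1$. By Lemma
\ref{euclid}, $X$ and $Y$ have descendants
$$
X'\cup\{a\}\qquad\text{and}\qquad Y'\cup\{b\},
$$
where $X'$ and $Y'$ are positive bases of $H$ and $f(a)=f(b)=1$. By symmetry we
may assume that $a\ge b$.

The element $a-b$ of $H$ is a nonnegative multiple of a positive primitive
element of $H$. Extend the latter to a basis $U$ of $H$, and change signs to make
$U$ positive. By induction, $X'$ and $U$ have a common descendant $X''$. By
(\ref{sum}), $a-b$ is a (possibly empty) sum of elements of $X''$. Subtract these
from $a$ one at a time. Each result is at least $b$, hence positive, so these
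subtractions are steps. Thus $X''\cup\{b\}$ is a descendant of $X$.

By induction again, $X''$ and $Y'$ have a common descendant $W$. Then
$W\cup\{b\}$ is a descendant of both $X$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
The entries of $\vec v$ and the entries of $\vec w$ are two positive bases of the
same subgroup of $\RR$. Let $Z$ be a common descendant. The steps leading from
$\vec w$ to $Z$ are permissible column additions. Once they are performed, the
rows of the matrix are the coordinates of the $v_i$ in the basis $Z$. The steps
leading from $\vec v$ to $Z$ are then row subtractions. They are permissible
because, by (\ref{sum}), each intermediate basis has nonnegative coordinates in
$Z$. They end in a permutation matrix. If we undo this permutation by row
interchanges before the subtractions, and renumber the subtractions accordingly,
they end in the identity matrix.
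\end{proof}

\begin{Remark}
The proof is an algorithm. The $p_i$ are found by a finite search, and the proof
of Lemma \ref{euclid} shows how to lower $\sum f(z)$ until it equals $1$. Note also
that the matrix reached just before the row subtractions is a product of
nonnegative elementary matrices. Removing the factors from the right reduces it
to the identity by column subtractions which keep all entries nonnegative. This
is the variant given in Theorem 2.9 of \cite{CS}.
\end{Remark}

\section{Local factorization along a valuation}

Let $R\subset S\subset V\subset K$ be as in the introduction, and let $\nu$ be
the valuation of $V$. We write $m_B$ for the maximal ideal of a local ring $B$.
For any subring $B$ of $V$, we write $B_V$ for its localization at $m_V\cap B$. If
$B$ is a regular local ring dominated by $V$, and $P$ is a nonzero prime with
$B/P$ regular, the {\em monoidal transform of $B$ along $V$ with center $P$} is
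the regular local ring $B[P/g]_V$, where $g\in P$ has minimal value.

The following theorem includes the monomial problem (Theorem 3.1 of \cite{CS}).
It makes no assumption on $\nu$ or on the characteristic.

\begin{Theorem}\label{monomial}
Suppose that $R$ and $S$ have regular systems of parameters
$X=\{x_1,\ldots,x_n\}$ and $Y=\{y_1,\ldots,y_n\}$ with
$x_i=\prod_jy_j^{a_{ij}}$, where $(a_{ij})$ is a matrix of nonnegative integers
of determinant $\pm1$. Then there is a diagram {\rm(\ref{roof})} of monoidal
transforms along $V$, all of whose centers have height two.
\end{Theorem}

\begin{proof}
Let $\Gamma\subset K^*$ be the group of Laurent monomials in $Y$. It is free on
$Y$, since the $y_j$ are nonassociate primes of $S$. Order $\Gamma$ by $\nu$,
breaking ties lexicographically by the exponents. Then $X$ and $Y$ are positive
bases, and a step replaces $a$ by $a/b$, where $\nu(a)\ge\nu(b)\ge0$.

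We claim that for every descendant $Z$ of $X$, the ring $R[Z]_V$ is obtained from
$R$ by monoidal transforms along $V$ with centers of height two, and the nonunits
in $Z$ are part of a regular system of parameters of it. This holds for $Z=X$.
Assume it for $Z$, and put $B=R[Z]_V$. A step replacing $a$ by $a/b$ changes $B$
into $B'=B[a/b]_V$. If $\nu(b)=0$, then $B'=B$, and $a$ is only multiplied by a
unit.

If $\nu(b)>0$, extend the nonunits in $Z$ to regular parameters
$a,b,c_3,\ldots,c_d$ of $B$. Then $B'$ is the monoidal transform with center
$(a,b)$, and $B'=B[t]_Q/(a-bt)$ for a prime $Q$ of $B[t]$ lying over $m_B$. A
regular system of parameters of $B[t]_Q$ consists of $a-bt,b,c_3,\ldots,c_d$ and
at most one more element, which can be taken to be $t$ if $\nu(a/b)>0$. So
$b,c_3,\ldots,c_d$, together with $a/b$ if it is a nonunit, are part of a regular
system of parameters of $B'$. This proves the claim. The same claim holds for $S$
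and $Y$.

By Theorem \ref{bases}, $X$ and $Y$ have a common descendant $Z$. It remains to
see that $R[Z]_V=S[Z]_V$. By (\ref{sum}) we have $Y\subset R[Z]$, so it is enough
to show that the subring $D=R[Y]_V$ of $S$ is equal to $S$. This is clear in the
case of localized polynomial rings. In general, $m_R$ lies in the ideal generated
by $Y$ in $R[Y]$, so $Y$ generates $m_D$. The primes $(y_1,\ldots,y_i)S\cap D$,
for $0\le i\le n$, are distinct, so $D$ is regular of dimension $n$. As $S$ is
regular of dimension $n$ and $m_DS=m_S$, it is faithfully flat over $D$ (Theorem
23.1 of \cite{M}). Any element of $S$ has the form $p/q$ with $p,q\in D$, and then
$p\in qS\cap D=qD$. Hence $D=S$.
\end{proof}

We now recall Cutkosky's local monomialization theorem, in the case that we need.

\begin{Theorem}[Theorem 1.1 of \cite{C2}; see also \cite{C4}]\label{monomialization}
Suppose that $R$ and $S$ are essentially of finite type over a field of
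characteristic zero. There are sequences of monoidal transforms $R\to R'$ and
$S\to S'$ along $V$ such that $S'$ dominates $R'$, and there are regular systems
of parameters $x_1,\ldots,x_m$ of $R'$ and $y_1,\ldots,y_n$ of $S'$ such that
$$
x_i=\delta_i\prod_{j=1}^ny_j^{a_{ij}}\qquad(1\le i\le m),
$$
where the $\delta_i$ are units of $S'$ and $A=(a_{ij})$ is a matrix of
nonnegative integers of rank $m$.
\end{Theorem}

Together with Theorem \ref{monomial}, it gives Abhyankar's conjecture in
characteristic zero (Theorem 3.3 of \cite{CS}).

\begin{Theorem}\label{local}
Let $R\subset S$ be regular local rings with the same quotient field $K$,
essentially of finite type over a field of characteristic zero, such that $S$
dominates $R$. For every valuation ring $V$ of $K$ dominating $S$, there is a
regular local ring $T$, dominated by $V$, which is obtained from each of $R$ and
$S$ by a sequence of monoidal transforms along $V$.
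\end{Theorem}

\begin{proof}
We may replace $R$ and $S$ by the rings $R'$ and $S'$ of Theorem
\ref{monomialization}. We first check that $m=n$ and $\det A=\pm1$.

The completion of $S$ is a power series ring over a field in $y_1,\ldots,y_n$.
Give the $y_j$ positive, rationally independent real weights $\tau_j$. The least
weight of a monomial in a series defines a valuation $\omega$ of $K$ with value
group $\bigoplus\ZZ\tau_j$. Since $A$ has rank $m$, the positive numbers
$\omega(x_i)=\sum_ja_{ij}\tau_j$ are rationally independent. Given $0\ne g\in R$,
choose $N$ so large that $\omega>\omega(g)$ on $m_R^N$. Modulo $m_R^N$, the
element $g$ is a finite sum of distinct monomials in the $x_i$ with unit
coefficients. These terms have distinct values, so $\omega(g)$ is one of these
values. As $K$ is the quotient field of $R$, the $\omega(x_i)$ generate
$\bigoplus\ZZ\tau_j$. Thus the rows of $A$ are a basis of $\ZZ^n$, as asserted.

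The matrix $(b_{jl})=A^{-1}$ therefore has integer entries. The elements
$\overline y_j=y_j\prod_l\delta_l^{b_{jl}}$ are regular parameters of $S$, and
$x_i=\prod_j\overline y_j^{\,a_{ij}}$ for all $i$. Theorem \ref{monomial} now
provides $T$.
\end{proof}

\end{document}
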